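# Cross-validation of principal component regression without an eigengap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of components in principal component (PC) regression is usually chosen by leave-one-out cross-validation. In high dimensions this practice has lacked a justification, because deleting one observation can change the sample eigenvectors near the cutoff substantially. In this paper, we prove that the fitted regression function is nevertheless stable. For Gaussian covariates with any covariance matrix and any dimension, leave-one-out cross-validation estimates the prediction error consistently, simultaneously for all numbers of components up to $(1-\varepsilon)n$. Up to logarithms, the error is $n^{-1/2}$ for a given number of components and $n^{-1/4}$ uniformly. Cross-validation therefore selects an asymptotically optimal number of components, and a reweighted version matches the best spectral filter of bounded variation. A counterexample shows that sub-Gaussian tails alone do not suffice for consistency.

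## 1. Introduction

PC regression is a standard method of prediction in chemometrics, genomics and economics. The response is regressed on the first $k$ sample PC scores of the covariates. To choose $k$, each observation is deleted in turn, the analysis is repeated, and the deleted response is predicted [23]. Efficient algorithms for this calculation have long been available [17].

Much less is known about whether the calculation estimates the right quantity. The classical theory treats regressors that are fixed in advance [16], or factors strong enough to be estimated consistently [5]. When the dimension $p$ is comparable to the sample size $n$, leave-one-out cross-validation is known to be consistent for ridge regression [18], for smooth convex penalized regression [22] and for gradient descent [19]. These estimators depend smoothly on the data, and PC regression does not. Its stability was established by Foster et al. [9] for bounded covariates, assuming a gap after the $k$th population eigenvalue. Without a gap, Hucker and Wahl [12] bounded its prediction error, and Green and Romanov [11] found the limit of this error when $p/n$ converges. More recently, Kim et al. [14] showed that optimally tuned PC regression is within a constant factor of every monotone spectral filter. These three analyses describe the error through unknown population quantities. We know of no result showing that cross-validation estimates it when there is no gap.

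There are two difficulties. First, the sample PCs cannot be treated as fixed regressors, although this shortcut is still in use; see the discussion in [24]. Lee, Zou and Wright [15] showed that the PC scores of a new observation are shrunk relative to those of the training sample. In an example in Section 3, the shortcut reports an error of $0.25$ when the true error is $0.77$. Second, the recomputed PCs are unstable. Inside the bulk of the spectrum, one observation moves the eigenvalues by an amount comparable to their spacing, and perturbation bounds for eigenvectors give no information.

In this paper, we show that the unstable components carry almost none of the response. Our starting point is the argument of [15], which follows Paul [20]. It separates the scores of a spiked population component from the rest of the data. The resulting equations determine both the correlation between sample and population scores and the shrinkage of a predicted score. We apply this separation to every population component, spiked or not, and at every scale of the spectrum. We then use the equations in the opposite direction: a large correlation with a population score limits the effect of deleting an observation. This yields stability of PC regression, consistency of cross-validation, and an oracle inequality with leading constant one. The results are stated in Section 2.

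Section 3 works out a spiked population and a non-Gaussian counterexample. Section 4 discusses the scope of the results, and Section 5 contains the proofs.

## 2. Method

### 2.1. General setting

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|b\|_\Sigma^2=b^T\Sigma b$. Fix $\varepsilon\in(0,1/2)$ and let $n\ge3$. Positive constants $c,C,C_0,\ldots$ depend only on $\varepsilon$.

**Assumption 1.** The pairs $(x_i,y_i)\in\mathbb R^p\times\mathbb R$ are i.i.d., with $x_i\sim N(0,\Sigma)$ and $y_i=x_i^T\beta+e_i$. The error $e_i$ is centered and independent of $x_i$. The response is scaled so that $Ey_i^2=1$, and $Ee_i^4\le1/\varepsilon$.

The eigenvalues $\sigma_1\ge\cdots\ge\sigma_p>0$ of $\Sigma$ are arbitrary, as is the direction of $\beta$. Let $X$ be the $n\times p$ data matrix and $y$ the response vector. The matrix $K=XX^T$ has eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$ and unit eigenvectors $v_1,\ldots,v_n$, which are the normalized sample PC scores. The PC regression estimator is

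$$
\hat\beta_k=\sum_{a\le k}\frac{v_a^Ty}{\lambda_a}\,X^Tv_a,\qquad 0\le k\le\min(n,p).\tag{1}
$$

Let $\hat\beta_k^{(i)}$ be the estimator computed without observation $i$, with the PCs recomputed and $\min(k,n-1)$ of them retained. Put $\tau(u)=\sum_{j>u}\sigma_j$.

**Assumption 2.** The largest number of components considered, $k_{\max}\le\min(n,p)$, satisfies at least one of

- (a) $k_{\max}\le(1-\varepsilon)n$;
- (b) $\tau((1+\varepsilon)n)\ge\varepsilon\,\tau((1-\varepsilon)n)>0$.

Alternative (a) places no condition on $\Sigma$ or $p$. Alternative (b) allows all $n$ components. It holds for small $\varepsilon$ if, for example, $p\ge2n$ and $\sigma_{\lceil n/2\rceil}/\sigma_{2n}$ is bounded. For $\Sigma=I$, only the interpolation peak $k\approx p\approx n$ is excluded.

Throughout, $\mathcal K$ is a nonrandom, nonempty subset of $\{0,\ldots,k_{\max}\}$, and

$$
\kappa=\min(\#\mathcal K,\sqrt n).
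$$

### 2.2. Sample and population PC scores

Let $g_j\in\mathbb R^n$ contain the scores of the $n$ observations on the $j$th population eigenvector, divided by $\sqrt{\sigma_j}$. The $g_j$ are independent $N(0,I_n)$ vectors, and $K=\sum_j\sigma_jg_jg_j^T$. Let $g_0$ be a further independent $N(0,I_n)$ vector. We state two lemmas for $p>n$; smaller $p$ will be handled by a limit.

**Lemma 1.** *Suppose that Assumptions 1 and 2 hold and $p>n$. There are a number $t>0$ and an event $\Omega$, determined by $X^TX$, such that $P(\Omega^c)\le Ce^{-cn}$ and, on $\Omega$:*

*(i) $n\|b\|_\Sigma^2\le C(|Xb|^2+t|b|^2)$ for all $b\in\mathbb R^p$;*

*(ii) $\lambda_{\min(k_{\max}+1,n)}\ge t$;*

*(iii) at least $cn$ of the $\lambda_a$ are at most $Ct$.*

Lemma 1 adapts known estimates [1, 12], and is proved in Section 5.3. The second lemma is the main step.

Delete observation $n$. Let $\mu_1>\cdots>\mu_{n-1}$ be the eigenvalues of the remaining Gram matrix, and let $\tilde v_b$ be its unit eigenvectors, each with a zero appended. Call a pair $(a,b)$ *crossing* if exactly one of $a$ and $b$ is at most $k$. Define

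$$
\pi_a(k)=\sum_{b\le n-1:\ (a,b)\text{ crossing}}(v_a^T\tilde v_b)^2,
\qquad
\Psi_j(k)=\sum_{a=1}^n(v_a^Tg_j)^2\,\pi_a(k).
$$

Thus $\pi_a(k)\in[0,1]$ is the fraction of the $a$th sample score that the deletion moves across the cutoff.

**Lemma 2.** *Under Assumption 1, if $p>n$, then for every $j=0,1,\ldots,p$,*

$$
E\max_{k\in\mathcal K}\Psi_j(k)\le C\kappa(\log n)^5.\tag{2}
$$

The proof is in Section 5.4. The weights $(v_a^Tg_j)^2$ add up to about $n$. One weight may be of order $n$, and one $\pi_a(k)$ may be of order one. The lemma says that the two rarely happen for the same component.

### 2.3. Stability and cross-validation

We first show that a single observation has little effect on the fitted regression function.

**Theorem 1.** *Under Assumptions 1 and 2, for every $i$,*

$$
E\min\Big\{1,\ \max_{k\in\mathcal K}\|\hat\beta_k-\hat\beta_k^{(i)}\|_\Sigma^2\Big\}\le C\,\frac{\kappa}{n}(\log n)^7.\tag{3}
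$$

The proof is in Section 5.7. For a new pair $(x_0,y_0)$, let $E_0$ denote expectation given the training sample. The prediction error of $b$ is $R(b)=E_0(y_0-x_0^Tb)^2$. Define the matrices $\mathbf R$ and $\mathbf{CV}$ by

$$
\mathbf R_{kk'}=E_0(y_0-x_0^T\hat\beta_k)(y_0-x_0^T\hat\beta_{k'}),
\qquad
\mathbf{CV}_{kk'}=\frac1n\sum_{i=1}^n(y_i-x_i^T\hat\beta_k^{(i)})(y_i-x_i^T\hat\beta_{k'}^{(i)}).
$$

Then $\mathbf R_{kk}=R(\hat\beta_k)$, and $\mathbf{CV}_{kk}$ is the usual leave-one-out criterion.

**Theorem 2.** *Under Assumptions 1 and 2,*

$$
E\min\Big\{1,\ \max_{k,k'\in\mathcal K}|\mathbf{CV}_{kk'}-\mathbf R_{kk'}|\Big\}\le C\sqrt{\frac{\kappa}{n}}\,(\log n)^7.\tag{4}
$$

The proof is in Section 5.8. The target is the error of the estimator actually fitted to the $n$ observations, not its average over training samples. For a single $k$ the rate is $n^{-1/2}$ up to logarithms. This order cannot be improved in general, since $\mathbf{CV}_{00}-\mathbf R_{00}$ is a centered sample mean.

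### 2.4. Selecting and reweighting the components

Because predicted scores are shrunk, the weights $0$ and $1$ in (1) need not be the best ones. For real weights $\phi_1,\ldots,\phi_{k_{\max}}$, let

$$
\hat\beta_\phi=\sum_{a\le k_{\max}}\phi_a\frac{v_a^Ty}{\lambda_a}X^Tv_a,
\qquad
V(\phi)=\sum_{k=0}^{k_{\max}}|\phi_k-\phi_{k+1}|,\tag{5}
$$

where $\phi_0=1$ and $\phi_{k_{\max}+1}=0$. Given $M\ge1$, we choose the weights by a form of stacking [4].

1. Compute $\mathbf{CV}_{kk'}$ for $0\le k,k'\le k_{\max}$.
2. Find $\hat\omega$ minimizing $\omega^T\mathbf{CV}\omega$ subject to $\sum_k\omega_k=1$ and $\sum_k|\omega_k|\le M$.
3. Return $\hat\beta^*=\sum_k\hat\omega_k\hat\beta_k$.

**Theorem 3.** *Let $\hat k$ minimize $\mathbf{CV}_{kk}$ over $k\le k_{\max}$. Uniformly over all models satisfying Assumptions 1 and 2,*

$$
R(\hat\beta_{\hat k})\le\min_{k\le k_{\max}}R(\hat\beta_k)+O_p\big(n^{-1/4}(\log n)^7\big),
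$$

$$
R(\hat\beta^*)\le\min_{V(\phi)\le M}R(\hat\beta_\phi)+M^2\,O_p\big(n^{-1/4}(\log n)^7\big).
$$

The proof is in Section 5.9. Both minima are taken with knowledge of the sample, $\Sigma$ and $\beta$. If $k_{\max}=\min(n,p)$, the class $V(\phi)\le1$ contains ridge regression with every nonnegative penalty. It also contains gradient descent on $|y-Xb|^2/2$ from zero, with step at most $1/\lambda_1$ and every stopping time. Larger $M$ allows leading components to be inflated, as in the bias adjustment of [15]. For a sequence model, related oracle results are due to Beran and Dümbgen [2].

## 3. Examples

### 3.1. A spiked population

Let $\Sigma=\operatorname{diag}(\sigma_1,1,\ldots,1)$ with $p/n\to\gamma$ and $\sigma_1>1+\sqrt\gamma$, and let $y=g_1$. By [15], the squared correlation of $v_1$ with $g_1$ and the shrinkage factor have limits

$$
\alpha=1-\frac{\gamma}{(\sigma_1-1)^2},\qquad s=\frac{\sigma_1-1}{\sigma_1+\gamma-1},
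$$

and $n\sigma_1/\lambda_1\to s$. The covariance of $y_0$ with $x_0^T\hat\beta_1$ is $\sigma_1(v_1^Ty)^2/\lambda_1\to s\alpha$, and the variance of $x_0^T\hat\beta_1$ tends to $s^2\alpha$. Hence

$$
R(\hat\beta_1)\to1-\alpha+\alpha(1-s)^2
$$

in probability. If $v_1$ is treated as a fixed regressor, generalized cross-validation tends instead to $1-\alpha$.

For $\sigma_1=21$ and $\gamma=100$, the true limit is $37/48\approx0.77$ and the shortcut gives $0.25$. By Theorem 2, full cross-validation recovers the true limit. The weight $\phi_1=1/s=6$ reduces the limiting prediction error to $0.25$. By Theorem 3, stacking with $M=11$ does at least this well.

### 3.2. A non-Gaussian counterexample

Normality cannot be replaced by a tail condition alone. Fix $n\ge4$. Let $A$ be Bernoulli$(1/n)$, let $\xi$ be a random sign, and let $z\sim N(0,I_q)$, all independent. Put

$$
x=\Big((1-A)\xi,\ \sqrt{\{n+A(n-3/2)\}/q}\;z\Big),
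$$

and let the response be the first coordinate of $x$. The sub-Gaussian norm of every linear function of $x$ is at most an absolute constant times its standard deviation.

With probability at least $1/e$, exactly one observation has $A=1$. Let $d\in\mathbb R^n$ be its coordinate vector. On this event $d^Ty=0$, $|y|^2=n-1$, and as $q\to\infty$,

$$
K\to yy^T+(n-3/2)\,dd^T+nI.
$$

The eigenvalue along $y$ is $2n-1$, and that along $d$ is $2n-3/2$. The first coordinate of $\hat\beta_1$ therefore tends to $(n-1)/(2n-1)$. Its other coordinates have vanishing $\Sigma$-norm, so $R(\hat\beta_1)\to n(n-1)/(2n-1)^2<1/4$.

Deleting any observation with $A=0$ lowers the eigenvalue along $y$ to $2n-2$. The leading eigenvector becomes $d$, and the prediction tends to zero. Thus $\liminf\mathbf{CV}_{11}\ge1-1/n$. For large $q$, we obtain $\mathbf{CV}_{11}-R(\hat\beta_1)>1/2$ with probability greater than $1/3$.

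## 4. Discussion and conclusions

We have shown that leave-one-out cross-validation is valid for PC regression with Gaussian covariates. No eigengap, limiting spectral distribution or relation between $p$ and $n$ is needed, and the sample eigenvectors need not be consistent.

Normality is used for rotational invariance, for the independence of the population scores, and to rule out near ties. Section 3.2 shows that some assumption of this kind is necessary. We have not treated independent non-Gaussian population scores, which are allowed in [15].

The error bounds are additive, on the scale of the variance of the response. They imply $R(\hat\beta_{\hat k})/\min_kR(\hat\beta_k)\to1$ in probability when the noise variance is bounded below. They do not give ratio optimality for an excess risk that tends to zero quickly. We have not optimized the constants or logarithms, and we do not know whether the uniform exponent $1/4$ can be raised to $1/2$.

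## 5. Proofs

We may assume that $n$ exceeds a constant depending on $\varepsilon$, since otherwise the bounds hold for large $C$. We may also take $\Sigma$ diagonal.

It suffices to consider $p>n$. If $p\le n$, then Assumption 2(a) holds. Append $n+1$ independent normal covariates with zero coefficients, and let their variances tend to zero. The eigenvalues used in the original fits are almost surely positive and simple, so all fits, predictions and prediction errors converge. Bounds (3) and (4) pass to the limit by dominated convergence.

### 5.1. Notation

Write $\ell=\log n$. The law of $(X,g_0)$ is invariant under left multiplication by an orthogonal matrix. Deleting observation $n$ is therefore equivalent in law to restricting the quadratic form $K$ to $w^\perp$, where $w\sim N(0,I_n)$ is independent of $(X,g_0)$. This replacement preserves the joint law of $X^TX$, the eigenvalues, and the inner products of the $v_a$, $\tilde v_b$ and $g_j$, up to the signs of eigenvectors.

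In this representation $(\mu_b,\tilde v_b)$ are the eigenpairs of the restriction. We choose the $v_a$ as functions of $K$, and put

$$
w_a=v_a^Tw,\qquad O_{ab}=v_a^T\tilde v_b,\qquad D(z)=\sum_a\frac{w_a^2}{\lambda_a-z}.
$$

The $w_a$ are independent standard normal variables, independent of $(X,g_0)$. For large $C_1$, with probability at least $1-n^{-10}$,

$$
\max_aw_a^2\le C_1\ell,\qquad
\sum_{a\in J}w_a^2\ge\frac{\#J}{2}\ \text{ for every set $J$ of at least $C_1\ell$ consecutive indices.}\tag{6}
$$

### 5.2. Propositions

Two auxiliary results are used below, and are proved in Sections 5.5 and 5.6. Part (i) of the first is classical [10]. The second is a special case of an inequality of Kane [13].

**Proposition 1.** *Suppose that the $\lambda_a$ are distinct and the $w_a$ are nonzero.*

*(i) The $\mu_b$ are the zeros of $D$, and $\lambda_b>\mu_b>\lambda_{b+1}$. With a suitable sign for $\tilde v_b$,*

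$$
O_{ab}=\frac{w_a\rho_b}{\lambda_a-\mu_b},\qquad
\rho_b=\Big(\sum_a\frac{w_a^2}{(\lambda_a-\mu_b)^2}\Big)^{-1/2}.\tag{7}
$$

*(ii) If $z$ is nonreal, or real and less than $\lambda_n$, then*

$$
\sum_b\frac{\rho_b^2}{|\mu_b-z|^2}\le\frac1{|D(z)|^2}\sum_a\frac{w_a^2}{|\lambda_a-z|^2}.\tag{8}
$$

*(iii) Let $J$ be a nonempty set of indices on the same side of the cutoff as $a$. If $|\lambda_{a'}-\mu_b|\le4|\lambda_a-\mu_b|$ whenever $a'\in J$ and $(a,b)$ is crossing, then*

$$
\pi_a(k)\le16w_a^2\Big/\sum_{a'\in J}w_{a'}^2 .
$$

**Proposition 2.** *If $F$ is a nonzero polynomial of degree at most two and $h$ is a standard normal vector, then $P(|F(h)|\le u|\nabla F(h)|)\le Cu$ for all $u>0$.*

### 5.3. Proof of Lemma 1

We use two standard facts, each holding with probability at least $1-Ce^{-cn}$ for a given integer $m\le p$. First, if $m\le2n$ and $|m-n|\ge\varepsilon n/4$, the nonzero eigenvalues of $\sum_{j\le m}g_jg_j^T$ are at least $cn$ [6]. Second, Bernstein's inequality on a net of the sphere gives, as in [1],

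$$
\Big\|\sum_{j>m}\sigma_jg_jg_j^T-\tau(m)I\Big\|
\le C\big(\sqrt{n\sigma_{m+1}\tau(m)}+n\sigma_{m+1}\big)
\le\frac{\tau(m)}2+C_0n\sigma_{m+1}.\tag{9}
$$

For $m$ as in the first fact, it follows that

$$
\lambda_{\min(m,n)}\ge\max\{cn\sigma_m,\ \tau(m)/2-C_0n\sigma_m\}\ge c\,\tau(m).
$$

Let $m_0=\lfloor(1-\varepsilon/2)n\rfloor$. Take $m=m_0$ under Assumption 2(a), and $m=\lfloor(1+\varepsilon)n\rfloor$ under 2(b). In both cases (ii) follows with $t=c\,\tau(m_0)$.

Next let $m_1=\lfloor(1-\varepsilon/4)n\rfloor$. Then $\sigma_{m_1+1}\le\tau(m_0)/(m_1-m_0)\le Ct/n$. By (9), the columns of $X$ after the first $m_1$ form a matrix with squared norm at most $Ct$. Hence $\lambda_{m_1+1}\le Ct$, which is (iii).

Finally, write $b=b_1+b_2$, where $b_1$ contains the first $m_1$ coordinates. Then

$$
n\|b_1\|_\Sigma^2\le C|Xb_1|^2\le C(|Xb|^2+t|b_2|^2),\qquad n\|b_2\|_\Sigma^2\le Ct|b_2|^2.
$$

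This gives (i). All three properties depend only on $X^TX$. ∎

### 5.4. Proof of Lemma 2

For $j=0$, apply Proposition 1(iii) with $J$ the indices from $a$ to the cutoff. On (6) this gives $\pi_a(k)\le C\ell/(1+|a-k|)$, so $\sum_a\pi_a(k)\le C\ell^2$ for all $k$. The $v_a^Tg_0$ are standard normal and independent of $(K,w)$. Therefore $E\max_k\Psi_0(k)\le C\ell^3$.

Now fix $j\ge1$ and write $g=g_j$. Dividing $K$ by $\sigma_j$ does not change $\Psi_j$, so we take

$$
K=K_0+gg^T
$$

and condition on $K_0$. Its eigenvalues $\nu_1>\cdots>\nu_n$ are almost surely distinct. The coordinates $h_r$ of $g$ in its eigenbasis are independent standard normal variables. We have $\lambda_1>\nu_1>\lambda_2>\cdots>\lambda_n>\nu_n$ and $\lambda_a\le\nu_a+|g|^2$. Put

$$
\zeta_a=v_a^Tg,\qquad Q(z)=\sum_r\frac{h_r^2}{\nu_r-z},\qquad T(z)=\sum_r\frac1{\nu_r-z}.
$$

The eigenvector equation gives

$$
v_a=\zeta_a(\lambda_a-K_0)^{-1}g,\qquad 1+Q(\lambda_a)=0,\qquad
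\frac1{\zeta_a^2}=\sum_r\frac{h_r^2}{(\lambda_a-\nu_r)^2}.\tag{10}
$$

These are the score versions of the two equations underlying Lemma 2 of [15].

The Sherman–Morrison formula gives $\sum_a\zeta_a^2/(\lambda_a-z)=Q(z)/(1+Q(z))$. Taking imaginary parts at $z=s+\mathrm i\eta$, with $\eta>0$, we obtain

$$
\sum_{a:\,|\lambda_a-s|\le\eta}\zeta_a^2\le\frac{2\eta\operatorname{Im}Q(z)}{|1+Q(z)|^2}.\tag{11}
$$

Let $N(z)=\eta\operatorname{Im}T(z)=\sum_r\eta^2/|\nu_r-z|^2$, a smoothed count of the $\nu_r$ near $s$. Consider the grid

$$
\mathcal Z=\{\nu_r+m+\mathrm i\eta:\ r\le n,\ m=0,\ldots,2n,\ \eta\text{ a power of two in }[1,16n]\}.
$$

Given $g$, the mean of $D(z)$ is $\operatorname{tr}(K-z)^{-1}$. This differs from $T(z)$ by $|Q'(z)|/|1+Q(z)|\le1/\eta$. Bernstein's inequality and a union bound thus bound $\eta|Q-T|$ and $\eta|D-T|$ on $\mathcal Z$ by $C(\sqrt{N\ell}+\ell)$. After enlarging $C_1$, there is an event $\mathcal E$ of probability at least $1-Cn^{-10}$ on which (6) holds, $|g|^2\le2n$, $\max_rh_r^2\le C_1\ell$, and

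$$
\eta|Q-T|+\eta|D-T|\le N/4+C_1\ell\qquad\text{on }\mathcal Z.\tag{12}
$$

Since $\Psi_j\le|g|^2$, the complement of $\mathcal E$ contributes $O(1)$ to (2). Sections 5.4.1 and 5.4.2 work on $\mathcal E$.

Put $L=\lceil8C_1\ell\rceil+1$. If $z\in\mathcal Z$ and $N(z)\ge L/2$, then $Q$ and $D$ are both within $\operatorname{Im}T/2$ of $T$. Consequently,

$$
|Q|\le3|D|,\qquad\operatorname{Im}D\le3\operatorname{Im}Q,\qquad\eta\operatorname{Im}Q\ge1.\tag{13}
$$

There are no crossing pairs for $k=0$ or $k=n$, so let $1\le k<n$.

#### 5.4.1. When $a$ is far from the cutoff

For the indices $a\le k-L$, put $s=\nu_k$. For the indices $a>k+L$, put $s=\nu_{k+1}$. In either case, interlacing shows that $s$ separates $\lambda_a$ from every $\mu_b$ with $(a,b)$ crossing. It also shows that at least $L$ of the $\nu_r$ lie in the closed interval between $s$ and $\lambda_a$.

Fix one of the two cases. Divide its indices into $I_1=\{a:|\lambda_a-s|\le1\}$ and

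$$
I_\eta=\{a:\eta/2<|\lambda_a-s|\le\eta\},\qquad\eta=2,4,8,\ldots.
$$

Put $z=s+\mathrm i\eta$. If $I_\eta$ is nonempty, then $N(z)\ge L/2$.

*The scale $\eta=1$.* By (11) and (13), $\sum_{I_1}\zeta_a^2\le2/\operatorname{Im}Q\le2$.

*The scales $2\le\eta\le16n$.* For crossing pairs with $a\in I_\eta$, we have $(\lambda_a-\mu_b)^2\ge|\mu_b-z|^2/4$. Hence (7) and (8) give

$$
\pi_a(k)\le\frac{4w_a^2\operatorname{Im}D}{\eta|D|^2}.
$$

Since $\operatorname{Im}Q=\operatorname{Im}\{Q(1+\bar Q)\}\le|Q||1+Q|$, inequality (11) gives

$$
\sum_{I_\eta}\zeta_a^2\le\frac{2\eta|Q|^2}{\operatorname{Im}Q}.
$$

By (13), the product of these two bounds is at most $C\ell$. These scales therefore contribute at most $C\ell^2$ in total.

*The scales $\eta\ge32n$.* Let $H(u)$ count the $\nu_r$ within distance $u$ of $s$ on the side under consideration, including $s$ itself. Let $S$ be the set of $r$ on this side with $\eta/4<|\nu_r-s|\le2\eta$. Write $g_S$ for the projection of $g$ on the corresponding eigenvectors.

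If $a\in I_\eta$ and $r\notin S$, then $|\lambda_a-\nu_r|\ge\eta/4\ge4|g|^2$. By (10),

$$
|v_a^T(g-g_S)|=|\zeta_a|\,\Big|\sum_{r\notin S}\frac{h_r^2}{\lambda_a-\nu_r}\Big|\le\frac{|\zeta_a|}4.
$$

Thus $|\zeta_a|\le\frac43|v_a^Tg_S|$, and Bessel's inequality gives

$$
\sum_{I_\eta}\zeta_a^2\le2|g_S|^2\le C\ell\{H(2\eta)-H(\eta/4)\}.
$$

Apply Proposition 1(iii) with $J$ the indices of the eigenvalues of $K$ on this side within $2\eta$ of $s$. These are consecutive, and there are at least $H(2\eta)-1\ge L-1$ of them. By (6), $\pi_a(k)\le C\ell/H(2\eta)$ on $I_\eta$. Since $1\le H\le n$, these scales contribute at most

$$
C\ell^2\sum_\eta\log\frac{H(2\eta)}{H(\eta/4)}\le C\ell^3.
$$

Altogether, the far indices contribute at most $C\ell^3$ to $\Psi_j(k)$, simultaneously for all $k$.

#### 5.4.2. When $a$ is close to the cutoff

Suppose that $z=s+\mathrm i\eta\in\mathcal Z$ satisfies $|\lambda_a-s|\le\eta\le|\zeta_a|$. Then (11) gives $\eta|1+Q(z)|\le2$, and in particular $\eta\operatorname{Im}Q\le2$. By (12), $N(z)\le C\ell$, and hence

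$$
\eta|1+T(z)|\le C_2\ell,\qquad\eta|1+D(z)|\le C_2\ell.\tag{14}
$$

A large correlation between $v_a$ and $g$ thus determines the function $D$ that governs deletion.

Let $|\zeta_a|\ge1$. Take $\eta$ to be the largest power of two not exceeding $|\zeta_a|$, and choose $z\in\mathcal Z$ with $|s-\lambda_a|\le1$. Put

$$
\delta=\min\Big\{\eta,\ \min_{a'\ne a}|\lambda_{a'}-\lambda_a|\Big\}.
$$

For $\mu\in[\lambda_a-\delta/2,\lambda_a]$ and $a'\ne a$, we have $|z-\mu|\le3\eta$ and $|\lambda_{a'}-z|\le7(\eta/\delta)|\lambda_{a'}-\mu|$. By (14), $\sum_{a'}w_{a'}^2/|\lambda_{a'}-z|^2=\operatorname{Im}D/\eta\le C_2\ell/\eta^2$. Comparing term by term with $D(z)$, we find

$$
\sum_{a'\ne a}\frac{w_{a'}^2}{(\lambda_{a'}-\mu)^2}\le\frac{C\ell}{\delta^2},
\qquad
\Big|1+\sum_{a'\ne a}\frac{w_{a'}^2}{\lambda_{a'}-\mu}\Big|
\le|1+D(z)|+\frac{w_a^2}{\eta}+\frac{21C_2\ell}{\delta}\le\frac{C\ell}{\delta}.
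$$

If $\delta\ge C_3\ell$ with $C_3$ large, then $2w_a^2\le\delta/2$ and the last bound is at most $1/2$. Thus $D(\lambda_a-2w_a^2)\le0$, while $D(\mu)\to+\infty$ as $\mu\uparrow\lambda_a$. It follows that $a<n$ and $\lambda_a-\mu_a\le2w_a^2$. The pair $(a,a)$ is not crossing, so (7) gives

$$
\pi_a(k)\le1-O_{aa}^2\le O_{aa}^{-2}-1
=\frac{(\lambda_a-\mu_a)^2}{w_a^2}\sum_{a'\ne a}\frac{w_{a'}^2}{(\lambda_{a'}-\mu_a)^2}
\le\frac{C\ell^2}{\delta^2}.
$$

If $\delta<C_3\ell$, the bound $\pi_a(k)\le C\ell^2/\delta^2$ is trivial.

Define $U_0=U_n=0$ and, for $1\le r<n$,

$$
U_r=\max(\zeta_r^2,\zeta_{r+1}^2)\,\min\{1,(\lambda_r-\lambda_{r+1})^{-2}\}.
$$

Since $\eta>|\zeta_a|/2$ and $\pi_a(k)\le1$, we have shown that

$$
\zeta_a^2\pi_a(k)\le C\ell^2(1+U_{a-1}+U_a).\tag{15}
$$

This also holds when $|\zeta_a|<1$. We prove next that, for $u\ge4$,

$$
P(U_r>u)\le C/u,\tag{16}
$$

$$
P\big(\mathcal E,\ \max_rU_r>u\big)\le C\ell^3n/u^2.\tag{17}
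$$

On $\mathcal E$ we have $U_r\le2n$. Integration then gives $E(U_r1_{\mathcal E})\le C\ell$ and $E(\max_rU_r\,1_{\mathcal E})\le C\ell^{3/2}\sqrt n$. Each cutoff has at most $2L$ close indices. Combining (15) with Section 5.4.1, we obtain

$$
E\max_{k\in\mathcal K}\Psi_j(k)\le C\ell^3+C\ell^3\min\{\ell\,\#\mathcal K,\ \ell^{3/2}\sqrt n\}\le C\kappa\ell^5.
$$

The bound does not depend on $K_0$, so (2) follows.

#### 5.4.3. Proof of (16) and (17)

As in the level repulsion argument of [7], a small gap forces more than one Gaussian quantity to be small. Suppose that $U_r>u$. Put $\delta=\lambda_r-\lambda_{r+1}$, and let $a\in\{r,r+1\}$ have the larger $\zeta_a^2$. By (10),

$$
\sum_{r'}\frac{h_{r'}^2}{(\lambda_a-\nu_{r'})^2}<\frac1{u\delta^2}.
$$

Because $\lambda_{r+1}<\nu_r<\lambda_r$, this forces $h_r^2<1/u$. If $\nu_{r-1}$ or $\nu_{r+1}$ is within $2\delta$ of $\lambda_a$, it also forces $h_{r-1}^2<4/u$ or $h_{r+1}^2<4/u$.

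Otherwise, consider

$$
f(s)=1+\sum_{r'\ne r}\frac{h_{r'}^2}{\nu_{r'}-s},\qquad s\in[\lambda_{r+1},\lambda_r].
$$

On this interval, $f'(s)/f'(\lambda_a)\in[4/9,4]$. Hence $\sup f'\le9f'(\nu_r)$ and $\sup f'\le4/(u\delta^2)$. By (10), $f(\lambda_{r+1})<0<f(\lambda_r)$. Therefore

$$
f(\nu_r)^2\le\delta^2(\sup f')^2\le36f'(\nu_r)/u.
$$

As a function of $(h_{r'})_{r'\ne r}$, the quantity $F=f(\nu_r)$ is a quadratic polynomial with $|\nabla F|^2=4f'(\nu_r)$. Thus $|F|\le3u^{-1/2}|\nabla F|$.

Each of these alternatives is an event that does not involve $h_r$. Each has probability at most $Cu^{-1/2}$, the last by Proposition 2. Multiplying by $P(h_r^2<1/u)\le u^{-1/2}$ proves (16).

For (17), define the nonrandom sets

$$
B_\eta=\{r:\ \eta|1+T(\nu_r+\mathrm i\eta)|\le C_2\ell\}.
$$

We claim that $\#B_\eta\le C\ell^3n/\eta^2$. The Sherman–Morrison formula with every $h_r$ replaced by $1$ shows that $T/(1+T)$ is the Stieltjes transform of a positive measure $\Gamma$ of mass $n$. Since $N(\nu_r+\mathrm i\eta)\ge1$, every $r\in B_\eta$ satisfies

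$$
\int\frac{\eta^2\,d\Gamma(s)}{(s-\nu_r)^2+\eta^2}
=\frac{N(\nu_r+\mathrm i\eta)}{|1+T(\nu_r+\mathrm i\eta)|^2}\ge\frac{\eta^2}{C_2^2\ell^2}.
$$

For these $r$ we also have $N(\nu_r+\mathrm i\eta)\le C_2\ell$. An interval of length $\eta$ therefore contains at most $2C_2\ell$ of the $\nu_r$ with $r\in B_\eta$. So the sum of the integrands over $B_\eta$ is at most $C\ell$ at every $s$, and summing the last display proves the claim.

Suppose that $\mathcal E$ holds and $U_r>u\ge4$. With $a$ as above, let $\eta$ be the largest power of two not exceeding $|\zeta_a|$. Then $\eta>\sqrt u/2$ and

$$
|\lambda_a-\nu_r|\le\lambda_r-\lambda_{r+1}<|\zeta_a|/\sqrt u\le\eta.
$$

By (14), $r\in B_\eta$. The union of the $B_\eta$ over powers of two exceeding $\sqrt u/2$ is a nonrandom set with at most $C\ell^3n/u$ elements. Summing (16) over this set gives (17). ∎

### 5.5. Proof of Proposition 1

The function $D$ increases from $-\infty$ to $+\infty$ between consecutive poles. At each of its $n-1$ zeros $\mu_b$, the vector $(K-\mu_b)^{-1}w$ is orthogonal to $w$ and is an eigenvector of the restriction. Normalizing it gives (i).

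Comparison of residues and of the behavior at infinity shows that

$$
-\frac1{D(z)}=\frac z{|w|^2}+\text{a real constant}+\sum_b\frac{\rho_b^2}{\mu_b-z}.
$$

Take imaginary parts, divide by $\operatorname{Im}z$, and drop the term $1/|w|^2$. This gives (8) for nonreal $z$, and continuity gives it for $z<\lambda_n$.

For (iii), let $\psi=\sum_{a'\in J}w_{a'}v_{a'}$. If $(a,b)$ is crossing, the differences $\lambda_{a'}-\mu_b$, $a'\in J$, have one sign. Therefore

$$
|\psi^T\tilde v_b|\ge\frac{\rho_b|\psi|^2}{4|\lambda_a-\mu_b|}.
$$

Bessel's inequality gives $|\psi|^2\ge|\psi|^4\pi_a(k)/(16w_a^2)$. ∎

### 5.6. Proof of Proposition 2

We follow Kane's argument. Let $h'$ be an independent copy of $h$, and put $G(\vartheta)=F(h\cos\vartheta+h'\sin\vartheta)$. Almost surely, $e^{2\mathrm i\vartheta}G(\vartheta)$ is a nonzero polynomial in $e^{\mathrm i\vartheta}$ with at most four roots $z_m$. Hence

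$$
|G'/G|\le2+\sum_m|e^{\mathrm i\vartheta}-z_m|^{-1},
$$

and the set of $\vartheta\in[0,2\pi]$ with $|G|\le u|G'|$ has measure at most $Cu$.

For each $\vartheta$, the pair $(G,G')$ has the law of $(F(h),h'^T\nabla F(h))$. Thus $P(|F(h)|\le u|h'^T\nabla F(h)|)\le Cu$. Given $h$, we have $|h'^T\nabla F(h)|\ge|\nabla F(h)|$ with probability greater than $0.3$, and the result follows. ∎

### 5.7. Proof of Theorem 1

*The fits are bounded.* By Chebyshev's inequality, $P(|y|^2>2n)\le C/n$. On $\Omega$, Lemma 1(ii) and interlacing show that every eigenvalue inverted in $\hat\beta_k$ or $\hat\beta_k^{(i)}$ is at least $t$. Lemma 1(i) then gives

$$
n\|\hat\beta_k\|_\Sigma^2\le C|y|^2,\qquad
n\|\hat\beta_k^{(i)}\|_\Sigma^2\le C\{|y|^2+(x_i^T\hat\beta_k^{(i)})^2\}.
$$

Write $x_i^T\hat\beta_k^{(i)}=\xi_{ik}\|\hat\beta_k^{(i)}\|_\Sigma$, where $\xi_{ik}$ is standard normal. All $\xi_{ik}^2$ are at most $n/(2C)$, except with exponentially small probability. Hence, with probability at least $1-C/n$, the event $\Omega$ holds and

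$$
\|\hat\beta_k\|_\Sigma\le C_4,\qquad\|\hat\beta_k^{(i)}\|_\Sigma\le C_4\qquad\text{for all $i$ and }k\le k_{\max}.\tag{18}
$$

*Reduction to sample scores.* By symmetry take $i=n$. Let $\varphi$ be either $\varphi_1=1$ or $\varphi_2(\lambda)=\min(1,t/\lambda)$, and put

$$
A_k^\varphi=\sum_{a\le k}\varphi(\lambda_a)v_av_a^T-\sum_{b\le\min(k,n-1)}\varphi(\mu_b)\tilde v_b\tilde v_b^T.
$$

This is a difference of nonnegative definite contractions, so $\|A_k^\varphi\|\le1$. Let $\Delta_k=\hat\beta_k-\hat\beta_k^{(n)}$. The vector $X\Delta_k$ equals $A_k^{\varphi_1}y$ with $x_n^T\hat\beta_k^{(n)}$ subtracted from its last coordinate. On $\Omega$ we also have $t\Delta_k=X^TA_k^{\varphi_2}y$, so $t|\Delta_k|^2\le|X\Delta_k|\,|A_k^{\varphi_2}y|$. When $\Omega$ and (18) hold, Lemma 1(i) gives

$$
n\|\Delta_k\|_\Sigma^2\le C\big(|A_k^{\varphi_1}y|^2+|A_k^{\varphi_2}y|^2+\xi_{nk}^2\big).
$$

Since $E\max_k\xi_{nk}^2\le C\ell$, it remains to prove that

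$$
\mathcal N(u)^2:=E\Big(1_\Omega\max_{k\in\mathcal K}|A_k^\varphi u|^2\Big)\le C\kappa\ell^7\tag{19}
$$

for $u=X\beta$ and for the error vector $u=e$.

*The signal.* We prove (19) for $u=X\beta$ and $u=g_0$, in the representation of Section 5.1. Put $u_a=v_a^Tu$. In the orthonormal basis $\tilde v_1,\ldots,\tilde v_{n-1},w/|w|$, the coordinates of $A_k^\varphi u$ are

$$
\sum_aO_{ab}\{\varphi(\lambda_a)1_{a\le k}-\varphi(\mu_b)1_{b\le k}\}u_a\quad(b<n),
\qquad
\sum_{a\le k}\frac{w_a}{|w|}\varphi(\lambda_a)u_a.
$$

Condition on $X$, $g_0$ and the $|w_a|$, which fixes the $\mu_b$ and $\rho_b$. By (7), the coordinate vector is a sum of fixed vectors multiplied by the independent signs of the $w_a$. The Khintchine–Kahane inequality, with a moment of order $\ell$, bounds the conditional mean of $\max_{k\in\mathcal K}|A_k^\varphi u|^2$ by

$$
C\ell\max_{k\in\mathcal K}\sum_au_a^2\Big\{\frac{w_a^2}{|w|^2}+\sum_{b<n}O_{ab}^2(\varphi(\lambda_a)-\varphi(\mu_b))^2+\pi_a(k)\Big\}.\tag{20}
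$$

The sum in (20) is at most $3|u|^2$, so events of probability $O(n^{-10})$ can be ignored. We therefore assume (6) and $|u|^2\le2n$. The first term of the sum is then at most $C\ell$.

The second term vanishes for $\varphi_1$. For $\varphi_2$, we have

$$
|\varphi_2(\lambda)-\varphi_2(\mu)|\le\frac{4t|\lambda-\mu|}{(\lambda+t)(\mu+t)}.
$$

By (7), and (8) at $z=-t$, the second term is at most

$$
16\sum_au_a^2w_a^2\cdot\sum_b\frac{\rho_b^2}{(\mu_b+t)^2}
\le\frac{Cn\ell}{\sum_aw_a^2\,t/(\lambda_a+t)}\le C\ell
$$

on $\Omega$. The last step uses Lemma 1(iii) and (6).

For $u=g_0$, the third term is $\Psi_0(k)$. For $u=X\beta$, write $u=\sum_j\theta_jg_j$, where $\sum_j\theta_j^2=\beta^T\Sigma\beta\le1$. Changing the signs of the $g_j$ preserves their joint law and leaves $K$ unchanged. Hoeffding's inequality therefore gives

$$
u_a^2\le C\ell\sum_j\theta_j^2(v_a^Tg_j)^2\qquad\text{for all }a,
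$$

with probability at least $1-n^{-10}$. The third term is then at most $C\ell\sum_j\theta_j^2\Psi_j(k)$. Lemma 2 now gives (19) for both choices of $u$.

*The error.* Return to the deletion of observation $n$. The law of $X$ and the event $\Omega$ are invariant under rotations of the first $n-1$ rows. Thus $\mathcal N(u)^2=\alpha_0|u|^2$ for all nonrandom $u$ with last coordinate zero, where $\alpha_0$ does not depend on $u$. Both $e$ and $g_0$ are independent of $X$, and $Ee_i^2\le1$. Separating their last coordinates, we obtain

$$
\mathcal N(e)\le\sqrt{(n-1)\alpha_0}+1\le\mathcal N(g_0)+2.
$$

This proves (19), and hence (3). ∎

### 5.8. Proof of Theorem 2

We adapt the block decomposition of Bousquet, Klochkov and Zhivotovskiy [3], which builds on [8], to arrays and to stability in mean square.

For a random array $W$ indexed by $\mathcal K^2$, write $\|W\|_*=(E\max_{k,k'}W_{kk'}^2)^{1/2}$. Martingale differences $W_m$ satisfy

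$$
\Big\|\sum_mW_m\Big\|_*^2\le C\ell\sum_m\|W_m\|_*^2.\tag{21}
$$

Indeed, for the entrywise $q$-norm with $q\ge2$, one has $E|\sum_mW_m|_q^2\le(q-1)\sum_mE|W_m|_q^2$ [21]. Taking $q=2+\ell$ gives (21).

Let $b_k^{(i)}$ be the projection of $\hat\beta_k^{(i)}$, in the $\Sigma$-norm, on the ball $\|b\|_\Sigma\le C_4$. Let $W_i$ be the array

$$
(y_i-x_i^Tb_k^{(i)})(y_i-x_i^Tb_{k'}^{(i)})-E_0(y_0-x_0^Tb_k^{(i)})(y_0-x_0^Tb_{k'}^{(i)}).
$$

Write $E_i$ for integration over observation $i$, so that $E_iW_i=0$. The largest absolute value of $n+1$ centered normal variables with variances at most $v$ has $L^4$ norm at most $C\sqrt{v\ell}$. Together with $Ee_i^4\le1/\varepsilon$, this gives $\|W_i\|_*\le C\ell$.

Put $\Delta=(\kappa\ell^7/n)^{1/2}$. The assumptions hold at sample size $n-1$, with $\varepsilon/2$ in place of $\varepsilon$ and $\min(k,n-1)$ in place of $k$. Delete a second observation $i'\ne i$ from the fits in $W_i$. By Theorem 1 and the same Gaussian bound, this changes $W_i$ by at most $C\ell\Delta$ in $\|\cdot\|_*$. The new array does not depend on observation $i'$, so

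$$
\|W_i-E_{i'}W_i\|_*\le C\ell\Delta.\tag{22}
$$

For $m=0,\ldots,\bar m=\lceil\log_2n\rceil$, divide the observations into consecutive blocks of length $2^m$, the last possibly shorter. Let $W_i^m$ be $W_i$ with the other observations of its block integrated out. Then $W_i^0=W_i$. The $W_i^{\bar m}$ are independent and centered, so their sum has norm at most $C\ell^{3/2}\sqrt n$.

The difference $W_i^m-W_i^{m+1}$ is a sum of at most $2^m$ martingale differences. Each is a conditional expectation of some $W_i-E_{i'}W_i$. By (21) and (22),

$$
\|W_i^m-W_i^{m+1}\|_*\le C2^{m/2}\ell^{3/2}\Delta.
$$

Given the observations outside a block of level $m$, these differences for $i$ in the block are independent and centered. By (21), their sum has norm at most $C2^m\ell^2\Delta$. Adding over blocks and levels, we obtain

$$
\Big\|\frac1n\sum_iW_i\Big\|_*\le C\ell^3\Delta+C\ell^{3/2}n^{-1/2}\le C\ell^7\sqrt{\kappa/n}.
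$$

On (18) the projections have no effect, and

$$
\max_{k,k'\in\mathcal K}\Big|\mathbf{CV}_{kk'}-\mathbf R_{kk'}-\frac1n\sum_i(W_i)_{kk'}\Big|
\le\frac Cn\sum_i\min\Big\{1,\ \max_{k\in\mathcal K}\|\hat\beta_k-\hat\beta_k^{(i)}\|_\Sigma\Big\}.
$$

By Theorem 1, the right side has mean at most $C\Delta$. Since (18) fails with probability at most $C/n$, bound (4) follows. ∎

### 5.9. Proof of Theorem 3

Let $Z=\max_{k,k'\le k_{\max}}|\mathbf{CV}_{kk'}-\mathbf R_{kk'}|$. By Theorem 2 and Markov's inequality, $Z=O_p(n^{-1/4}\ell^7)$ uniformly over the models. The definition of $\hat k$ gives $R(\hat\beta_{\hat k})\le\min_kR(\hat\beta_k)+2Z$.

The relation $\omega_k=\phi_k-\phi_{k+1}$ is a bijection between the weights with $V(\phi)\le M$ and the vectors allowed in step 2. Under it, $\hat\beta_\phi=\sum_k\omega_k\hat\beta_k$. Since $\sum_k\omega_k=1$, we have $R(\hat\beta_\phi)=\omega^T\mathbf R\omega$, which differs from $\omega^T\mathbf{CV}\omega$ by at most $M^2Z$. Therefore

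$$
R(\hat\beta^*)\le\min_{V(\phi)\le M}R(\hat\beta_\phi)+2M^2Z.\qquad∎
$$

## References

[1] Bartlett, P. L., Long, P. M., Lugosi, G. and Tsigler, A. (2020). Benign overfitting in linear regression. *Proc. Natl. Acad. Sci. USA* **117** 30063–30070.

[2] Beran, R. and Dümbgen, L. (1998). Modulation of estimators and confidence sets. *Ann. Statist.* **26** 1826–1856.

[3] Bousquet, O., Klochkov, Y. and Zhivotovskiy, N. (2020). Sharper bounds for uniformly stable algorithms. In *Conference on Learning Theory*.

[4] Breiman, L. (1996). Stacked regressions. *Mach. Learn.* **24** 49–64.

[5] Cheng, X. and Hansen, B. E. (2015). Forecasting with factor-augmented regression: A frequentist model averaging approach. *J. Econometrics* **186** 280–293.

[6] Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **1** 317–366. North-Holland.

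[7] Erdős, L., Schlein, B. and Yau, H.-T. (2010). Wegner estimate and level repulsion for Wigner random matrices. *Int. Math. Res. Not.* 436–479.

[8] Feldman, V. and Vondrák, J. (2019). High probability generalization bounds for uniformly stable algorithms with nearly optimal rate. In *Conference on Learning Theory*.

[9] Foster, D. J., Greenberg, S., Kale, S., Luo, H., Mohri, M. and Sridharan, K. (2019). Hypothesis set stability and generalization. arXiv:1904.04755.

[10] Golub, G. H. (1973). Some modified matrix eigenvalue problems. *SIAM Rev.* **15** 318–334.

[11] Green, A. and Romanov, E. (2024). The high-dimensional asymptotics of principal component regression. arXiv:2405.11676.

[12] Hucker, L. and Wahl, M. (2022). A note on the prediction error of principal component regression in high dimensions. arXiv:2212.04959.

[13] Kane, D. M. (2014). The correct exponent for the Gotsman–Linial conjecture. *Comput. Complexity* **23** 151–175.

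[14] Kim, J., Fu, H., Bartlett, P., Lee, J. D. and Wu, J. (2026). Principal component regression dominates all monotone spectral filters for linear regression. arXiv:2609.39440.

[15] Lee, S., Zou, F. and Wright, F. A. (2010). Convergence and prediction of principal component scores in high-dimensional settings. *Ann. Statist.* **38** 3605–3629.

[16] Li, K.-C. (1987). Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: Discrete index set. *Ann. Statist.* **15** 958–975.

[17] Mertens, B., Fearn, T. and Thompson, M. (1995). The efficient cross-validation of principal components applied to principal component regression. *Statist. Comput.* **5** 227–235.

[18] Patil, P., Wei, Y., Rinaldo, A. and Tibshirani, R. J. (2021). Uniform consistency of cross-validation estimators for high-dimensional ridge regression. In *AISTATS*.

[19] Patil, P., Wu, Y. and Tibshirani, R. J. (2024). Failures and successes of cross-validation for early-stopped gradient descent. In *AISTATS*.

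[20] Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. *Statist. Sinica* **17** 1617–1642.

[21] Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* **22** 1679–1706.

[22] Rahnama Rad, K., Zhou, W. and Maleki, A. (2020). Error bounds in estimating the out-of-sample prediction error using leave-one-out cross validation in high-dimensions. In *AISTATS*.

[23] Stone, M. (1974). Cross-validatory choice and assessment of statistical predictions. *J. Roy. Statist. Soc. Ser. B* **36** 111–147.

[24] Wang, M., Schuler, A., van der Laan, M. and García Meixide, C. (2026). Highly adaptive principal component regression. arXiv:2602.10613.
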